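\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dimension growth of lattices and Thompson's groups]
{Dimension growth of integer lattices and Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At any fixed scale the dimension of $\Z^N$ is at most polylogarithmic
in $N$, which answers a question of Dranishnikov and Sapir in the
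negative. The dimension reaches $N$ at a scale of about $\sqrt N$, and
so Thompson's groups have at least nearly quadratic dimension growth.
\end{abstract}

\maketitle

\section{Introduction}

Many groups of interest have infinite asymptotic dimension. For these
one studies the dimension $\dim_\lambda$ at each scale $\lambda$, and
the rate at which it grows with $\lambda$, a notion due to Gromov
\cite{gro}. Slow growth has strong consequences. Dranishnikov
\cite{dra} proved that polynomial dimension growth implies Yu's
property~A, and Ozawa \cite{oza} showed that subexponential growth is
enough. Lower bounds are much harder to come by. Dranishnikov and Sapir
\cite{ds} showed that the dimension growth of Thompson's group $F$ is
exponential if the pieces of the covers are required to have at most
exponential diameter. They left the problem open without this
requirement.

The difficulty already appears in the lattice $\Z^N$ with its $\ell^1$
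metric. We have $\dim_1\Z^N\le1$ because the lattice is bipartite, and
$\dim_\lambda\Z^N=N$ for $\lambda\ge N$ by Lebesgue's covering theorem.
Among the open problems in the corrected version of \cite{ds} is the
following: \emph{are there $\lambda$ and $\alpha>0$ such that
$\dim_\lambda\Z^N$ grows at least like $N^\alpha$?} Since $F$ contains
copies of $\Z^{2^n}$ with generators of length $O(n)$, a positive
answer would make the dimension growth of $F$ exponential. Panov and
Moore had shown that the infinite direct sum $\Z^{(\infty)}$ has
infinite dimension at scale $2$ (see \cite{ds}).

In this paper we show that the answer is negative, by a wide margin:
\[
\dim_\lambda\Z^N<2(\log_2N+2)^{2\lambda+1}
\qquad\text{for all positive integers $N$ and $\lambda$.}
\]
A similar bound holds for products of graphs of finite asymptotic
dimension. We also locate, within a factor of order $\sqrt{\log N}$,
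the scale at which $\dim_\lambda\Z^N$ first equals $N$. It is about
$\sqrt N$, far below the scale $N$ supplied by the covering theorem.
This gives the lower bound $c\lambda^2/(\log\lambda)^3$ for the
dimension growth of the Thompson groups $F$, $T$ and $V$. We know of no
earlier superlinear bound for these groups.

The idea behind the upper bound is to choose among many partial covers
by a knockout tournament. The rules are arranged so that one step in
the lattice changes the outcome of at most one match. The winner then
takes few values on a small ball, for the same reason that the address
function has low sensitivity (compare \cite{weg}). We turn this into a
coloring with the color reduction of Linial \cite{lin}. Rounding rules
which respond little to single moves have also been studied in task
allocation \cite{bkptw}, with a different measure of cost.

Section~2 collects the definitions and the outside results that we use.
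The tournament is described in Section~3, and in Section~4 we derive
colorings from it. Section~5 contains the main theorem, and Section~6
treats the scale of full dimension. In the last section we apply both
results to groups. We do not decide whether the dimension growth of $F$
is exponential, nor whether $\dim_\lambda\Z^N$ is bounded in $N$ for a
fixed $\lambda\ge2$.

\section{Preliminaries}

Graphs are connected and carry their path metrics, and finitely
generated groups carry word metrics. In particular $\Z^N$ has the
$\ell^1$ metric, and two of its points are \emph{adjacent} if their
distance is $1$.

\begin{defn}
Let $X$ be a metric space and $\lambda>0$. A \emph{$\lambda$-chain} is
a finite sequence in which consecutive points are at distance at most
$\lambda$. The \emph{$\lambda$-clusters} of a set $A\subset X$ are the
classes of points of $A$ which can be joined by $\lambda$-chains in
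$A$. We write $\dim_\lambda X$ for the least $n$ such that $X$ can be
colored with $n+1$ colors so that the $\lambda$-clusters of the color
classes have uniformly bounded diameters. The function
$\lambda\mapsto\dim_\lambda X$ is the \emph{dimension growth} of $X$,
and its supremum is the \emph{asymptotic dimension}.
\end{defn}

The bound on the diameters may depend upon both $X$ and $\lambda$.
Distinct $\lambda$-clusters of a set of vertices of a graph are at
distance greater than $\lambda$. The asymptotic dimension of $\Z^N$ is
$N$, so $\dim_\lambda\Z^N\le N$ for every $\lambda$.

We use Lebesgue's covering theorem in the following form \cite{hw}: if
a cube $[0,L]^N$ is covered by finitely many open sets, none of which
meets two opposite faces, then some point lies in $N+1$ of the sets. We
also use the Kolmogorov--Ostrand description of asymptotic dimension
\cite[Theorem 2.4]{bdlm}: if $X$ has asymptotic dimension at most $d$,
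then for all $n>d$ and $r>0$ there are $n$ subsets of $X$, each with
uniformly bounded $r$-clusters, such that every point belongs to all
but at most $d$ of them.

The next two lemmas are standard. Their proofs are short, and we give
them in order to fix the constants. The first concerns cover-free
families \cite{eff}.

\begin{lem}\label{free}
Let $k\ge1$ and $w\ge2$ be integers, and put $n=2^k$. There are subsets
$E_0,\dots,E_{n-1}$ of a set with $2kw^2$ elements such that no $E_j$
is contained in the union of $w-1$ or fewer of the others.
\end{lem}

\begin{proof}
Put each element into each $E_j$ independently with probability $1/w$.
Fix $j$ and a set of at most $w-1$ other indices. A given element lies
in $E_j$ and in none of the sets with those indices with probability at
least $w^{-1}(1-1/w)^{w-1}\ge1/(ew)$. So the probability that there is
no such element is at most $\exp(-2kw/e)$. There are at most
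$n^w=\exp(kw\ln2)$ choices of the indices, and $\ln2<2/e$. Hence with
positive probability none of the choices fails.
\end{proof}

For $p\in\R^N$ let $\mu_p$ be the distribution of the random point of
$\Z^N$ obtained by rounding the coordinates of $p$ independently, the
$i$th being rounded up with probability $p_i-\floor{p_i}$ and down
otherwise. The measure $\mu_p$ is supported on the finitely many points
$x$ with $\norm{x-p}_\infty<1$. For each $A\subset\Z^N$ the function
$p\mapsto\mu_p(A)$ is continuous, being the multilinear interpolation
of the indicator function of $A$.

\begin{lem}\label{conc}
Let $\delta>0$. If $A,B\subset\Z^N$ satisfy $\mu_p(A)\ge\delta$ and
$\mu_p(B)\ge\delta$, then
\[
\dist(A,B)\le\sqrt{2N\ln(1/\delta)}.
\]
\end{lem}

\begin{proof}
Let $f=\dist(\cdot,A)$, and let $a$ be its mean with respect to
$\mu_p$. Changing the rounding of one coordinate changes $f$ by at most
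$1$. By the bounded differences inequality \cite{mcd}, for $t\ge0$ each
of the events $f\le a-t$ and $f\ge a+t$ has probability at most
$\exp(-2t^2/N)$. Put $t_0=\sqrt{N\ln(1/\delta)/2}$. Since $f$ vanishes
on $A$, we get $a\le t_0$. Since $f\ge\dist(A,B)$ on $B$, we get
$\dist(A,B)\le a+t_0\le2t_0$.
\end{proof}

\section{Tournaments}

A match between two integer scores $s$ and $t$ will produce an outcome,
and also a new score to be used in the next round. Define
\[
\beta(s,t)=
\begin{cases}
1&\text{if }\floor{t/2}>\floor{s/2},\\
0&\text{otherwise,}
\end{cases}
\qquad\text{and}\qquad
\sigma(s,t)=\ceil{\frac{\max(s,t)}2}.
\]
The \emph{winning score} is $s$ if $\beta(s,t)=0$, and $t$ if
$\beta(s,t)=1$. It matters that one of these formulas rounds down and
the other rounds up.

\begin{lem}\label{match}
\leavevmode
\begin{enumerate}
\item At two adjacent points of $\Z^2$ the values of $\sigma$ differ by
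at most $1$. If the values of $\beta$ differ, then the values of
$\sigma$ are equal.
\item If $\sigma(s,t)\ge2$, then the winning score is at least
$\sigma(s,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (1) is clear. Suppose that
$\beta(s,t)\ne\beta(s+1,t)$. Then
\[
\floor{s/2}<\floor{t/2}\le\floor{(s+1)/2},
\]
so $s+1=2\floor{t/2}\le t$, and the maximum is $t$ at both points. Now
suppose that $\beta(s,t)\ne\beta(s,t+1)$. Then
\[
\floor{t/2}\le\floor{s/2}<\floor{(t+1)/2},
\]
so $t=2q+1$ with $q=\floor{s/2}$, and $s\le t$. The two maxima are
$2q+1$ and $2q+2$, and $\sigma$ equals $q+1$ at both points.

For (2), the winning score is at least $\max(s,t)-1$, and
$\max(s,t)\ge2\sigma(s,t)-1$. Thus the winning score is at least
$2\sigma(s,t)-2\ge\sigma(s,t)$.
\end{proof}

Fix $k\ge1$ and put $n=2^k$. The binary words of length at most $k$ are
the nodes of a rooted binary tree, and we identify its leaves with
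$0,\dots,n-1$.

\begin{defn}
Let $a=(a_0,\dots,a_{n-1})\in\Z^n$. For a leaf $j$ put $v_j(a)=a_j$.
For a word $u$ of length less than $k$ define recursively
\[
v_u(a)=\sigma\bigl(v_{u0}(a),v_{u1}(a)\bigr)
\qquad\text{and}\qquad
b_u(a)=\beta\bigl(v_{u0}(a),v_{u1}(a)\bigr).
\]
The \emph{winning path} of $a$ starts at the root and passes from each
node $u$ to the child obtained by appending the letter $b_u(a)$. Its
last node is the \emph{winner} $W(a)$.
\end{defn}

\begin{lem}\label{winner}
If $h\ge2$ is an integer and $\max_ja_j=nh$, then $a_{W(a)}\ge h$.
\end{lem}

\begin{proof}
By induction on the height, the score at the root is
$\ceil{2^{-k}\max_ja_j}=h$. By Lemma~\ref{match}(2) the scores do not
decrease along the winning path.
\end{proof}

\begin{lem}\label{flips}
For $a,a'\in\Z^n$ there are at most $\norm{a-a'}_1$ nodes $u$ with
$b_u(a)\ne b_u(a')$.
\end{lem}

\begin{proof}
It is enough to treat adjacent points $a$ and $a'$, differing at a leaf
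$j$. Only the ancestors of $j$ can be affected. Go through them from
$j$ toward the root. By Lemma~\ref{match}(1) and induction, at each of
them one of the two incoming scores is unchanged and the other changes
by at most $1$. If the outcome changes at some node, then the score at
that node does not change, and so nothing changes at any later node.
\end{proof}

For integers $k,t\ge1$ write
\[
w(k,t)=\sum_{i=0}^t\binom ki .
\]
We will use the usual estimates $2\le w(k,t)\le(k+1)^t$, and
$w(k,t)\le(ek/t)^t$ for $t\le k$.

\begin{prop}\label{few}
On any ball of integer radius $t\ge1$ in $\Z^n$ the winner takes at
most $w(k,t)$ values.
\end{prop}

\begin{proof}
Let $a$ be the center of the ball. For $a'$ in the ball let
$S(a')\subset\{0,\dots,k-1\}$ be the set of lengths of those nodes $u$
on the winning path of $a'$ for which $b_u(a')\ne b_u(a)$. By
Lemma~\ref{flips} this set has at most $t$ elements. Moreover $a$ and
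$S(a')$ determine the winning path of $a'$: at a node $u$ the path
appends the letter $1-b_u(a)$ if the length of $u$ is in $S(a')$, and
the letter $b_u(a)$ otherwise. Hence there are at most $w(k,t)$
possibilities for $W(a')$.
\end{proof}

\section{From tournaments to colorings}

Suppose that a graph is covered by $n$ sets, each of which has bounded
clusters, and that every vertex lies deep inside one of them. This
gives a coloring with $n$ colors. If a step in the graph affects the
depth in only a few of the sets, then we can use the depths as scores
and manage with far fewer colors.

\begin{prop}\label{reduce}
Let $X$ be a graph, let $k$, $\lambda$ and $s$ be positive integers,
and put $n=2^k$ and $M=n(\lambda+1)$. Suppose that there are functions
$m_0,\dots,m_{n-1}\colon X\to\{0,\dots,M\}$ such that
\begin{enumerate}
\item $\sum_j|m_j(x)-m_j(y)|\le s$ whenever $x$ and $y$ are adjacent,
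\item $\max_jm_j(x)=M$ for every $x$, and
\item for each $j$ the $\lambda$-clusters of $\{x:m_j(x)>\lambda\}$
have uniformly bounded diameters.
\end{enumerate}
Then
\[
\dim_\lambda X<2k\,w(k,s\lambda)^2.
\]
\end{prop}

\begin{proof}
Write $w=w(k,s\lambda)$ and $m(x)=(m_0(x),\dots,m_{n-1}(x))$. Give each
vertex $x$ the label $\ell(x)=W(m(x))$. By (2) and Lemma~\ref{winner},
\begin{equation}\label{deep}
m_{\ell(x)}(x)>\lambda\qquad\text{for all }x\in X.
\end{equation}
Let $L(x)$ be the set of labels which occur within distance $\lambda$
of $x$. By (1) the map $m$ takes the ball of radius $\lambda$ about $x$
into the ball of radius $s\lambda$ about $m(x)$. So
Proposition~\ref{few} gives $|L(x)|\le w$.

Now take sets $E_0,\dots,E_{n-1}$ as in Lemma~\ref{free}, and, as in
\cite{lin}, color $x$ by an element
\[
c(x)\in E_{\ell(x)}\setminus
\bigcup_{j\in L(x)\setminus\{\ell(x)\}}E_j.
\]
This uses at most $2kw^2$ colors. If $\dist(x,y)\le\lambda$ and
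$\ell(x)\ne\ell(y)$, then $c(y)\in E_{\ell(y)}$ while
$c(x)\notin E_{\ell(y)}$, so the two colors differ. Consequently the
label is constant on each $\lambda$-cluster of a color class. If that
label is $j$, then by \eqref{deep} the cluster is contained in a
$\lambda$-cluster of $\{x:m_j(x)>\lambda\}$. By (3) the diameters are
uniformly bounded.
\end{proof}

\section{The upper bound}

\begin{thm}\label{main}
Let $N$ and $\lambda$ be positive integers, and put
$k=\floor{\log_2N}+1$. Then
\[
\dim_\lambda\Z^N<2k\,w(k,\lambda)^2\le2(\log_2N+2)^{2\lambda+1}.
\]
\end{thm}

\begin{proof}
Put $n=2^k$ and $M=n(\lambda+1)$, so that $n>N$. Divide $2M\Z$ into the
$n$ progressions
\[
P_j=2Mj+2Mn\Z,\qquad j=0,\dots,n-1,
\]
and define
\[
m_j(x)=\min\bigl\{M,\dist(x_1,P_j),\dots,\dist(x_N,P_j)\bigr\}.
\]
We check the hypotheses of Proposition~\ref{reduce} with $s=1$.

Let $x$ and $y$ be adjacent, and let $t$ and $t+1$ be the values of the
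coordinate in which they differ. Each $m_j$ changes by at most $1$. It
can change only if $t$ or $t+1$ is at distance less than $M$ from a
point $z\in P_j$, and then $[t,t+1]\subset[z-M,z+M]$. The intervals
$[z-M,z+M]$ with $z\in2M\Z$ have disjoint interiors, so this happens
for at most one $j$. This proves (1).

Each coordinate of $x$ is at distance less than $M$ from at most one of
the progressions. As there are more progressions than coordinates,
$m_j(x)=M$ for some $j$. This proves (2).

Finally, consider a $\lambda$-chain on which $m_j>\lambda$. Each
coordinate moves by at most $\lambda$ at each step and stays at
distance greater than $\lambda$ from $P_j$. It therefore remains
between the same two consecutive points of $P_j$. So the chain has
diameter at most $2MnN$, which proves (3).

The first inequality now follows from Proposition~\ref{reduce}, and the
second from $w(k,\lambda)\le(k+1)^\lambda$.
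\end{proof}

\begin{cor}
There are no constants $\lambda,\alpha,c>0$ such that
$\dim_\lambda\Z^N\ge cN^\alpha$ for infinitely many $N$. More
generally, if $\lambda_N=o(\log N)$, then
$\dim_{\lambda_N}\Z^N\le N^{o(1)}$.
\end{cor}

\begin{proof}
Since $\dim_\lambda$ is nondecreasing in $\lambda$, we may take
$\lambda_N$ to be a positive integer. With $k$ as above,
$\lambda_N/k\to0$, so
\[
\ln w(k,\lambda_N)\le\lambda_N\ln(ek/\lambda_N)=o(k).
\]
Now apply Theorem~\ref{main}.
\end{proof}

The factors need not be copies of $\Z$. We give a product of graphs the
sum of the metrics of its factors.

\begin{thm}
Let $d$ and $\lambda$ be positive integers, let $X_1,\dots,X_N$ be
graphs of asymptotic dimension at most $d$, and put
$k=\floor{\log_2dN}+1$. Then
\[
\dim_\lambda(X_1\times\dots\times X_N)<2k\,w(k,2d\lambda)^2
\le2(\log_2dN+2)^{4d\lambda+1}.
\]
\end{thm}

\begin{proof}
Put $n=2^k>dN$ and $M=n(\lambda+1)$. For each $i$ choose sets
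$U_{i,0},\dots,U_{i,n-1}\subset X_i$, each with uniformly bounded
$(2M+\lambda)$-clusters, such that every vertex of $X_i$ lies in all
but at most $d$ of them. Define
\[
m_j(x)=\max\Bigl\{0,\;M-\max_i\dist(x_i,U_{i,j})\Bigr\},
\]
where the distance to the empty set is infinite.

If $x$ and $y$ are adjacent and differ in the $i$th coordinate, then
$m_j$ changes by at most $1$, and it does not change if $x_i$ and $y_i$
both lie in $U_{i,j}$. This gives (1) of Proposition~\ref{reduce} with
$s=2d$. For each $x$ there are at most $dN<n$ indices $j$ such that
$x_i\notin U_{i,j}$ for some $i$, and this gives (2). If $m_j(x)>0$,
then each $x_i$ is within $M$ of a point of $U_{i,j}$. Hence the $i$th
coordinates of a $\lambda$-chain on which $m_j>0$ are within $M$ of a
$(2M+\lambda)$-chain in $U_{i,j}$, and (3) follows.
\end{proof}

\section{The scale of full dimension}

We now ask how large $\lambda$ must be before $N+1$ colors are really
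needed. For the lower bound on the dimension we use concentration of
measure to pass from a coloring of the lattice to an open cover of
$\R^N$. For the upper bound we use the Hadamard matrix argument
familiar from discrepancy theory \cite{spe}.

\begin{thm}\label{full}
Let $N\ge1$.
\begin{enumerate}
\item If $\lambda\ge\sqrt{2N\ln3N}$, then $\dim_\lambda\Z^N=N$.
\item If $\lambda\le\sqrt{N/2}$, then $\dim_\lambda\Z^N<N$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), suppose that $\Z^N$ has a coloring with at most $N$ colors in
which all $\lambda$-clusters of the color classes have diameter at most
$D$. Put $\delta=1/(3N)$, and for each such cluster $C$ define
\[
O_C=\{p\in\R^N:\mu_p(C)>\delta\}.
\]
This set is open, and its diameter in the supremum norm is at most
$D+2$. If $C$ and $C'$ are distinct clusters of the same color, then
$\dist(C,C')>\lambda$, so $O_C$ and $O_{C'}$ are disjoint by
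Lemma~\ref{conc}. Thus no point lies in more than $N$ of the sets
$O_C$.

We claim that these sets cover $\R^N$. Given $p$, choose a color whose
class has $\mu_p$-measure at least $1/N=3\delta$. Suppose that every
cluster of this color has measure at most $\delta$. Only finitely many
of them have positive measure. Add these one at a time, and stop as
soon as their union $A$ has measure at least $\delta$. Then
$\mu_p(A)<2\delta$, so the union $B$ of the remaining clusters of this
color has measure at least $\delta$. But $\dist(A,B)>\lambda$, which
contradicts Lemma~\ref{conc}. This proves the claim.

A cube of side greater than $D+2$ meets only finitely many of the sets
$O_C$, and none of them meets two opposite faces. This contradicts the
covering theorem. Hence $\dim_\lambda\Z^N\ge N$, and (1) follows.

For (2), let $q$ be the largest power of $2$ not exceeding $N$. Then
$q>N/2$, so $\lambda<\sqrt q$. Let $H$ be a $q\times q$ matrix with
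entries $\pm1$ such that $HH^{\mathsf T}=qI$, and put
$\eta=(\frac12,\dots,\frac12)\in\R^q$. Write $x\in\Z^N$ as $(x',x'')$
with $x'\in\Z^q$, and define
\[
\phi(x)=\bigl(H(x'+\eta),x''\bigr)\in\R^N.
\]
This is the restriction of an invertible affine map, and each
coordinate $\phi_i$ is $1$-Lipschitz on $\Z^N$. For $j=0,\dots,N-1$ put
\[
A_j=\{x\in\Z^N:\dist(\phi_i(x),qj+qN\Z)>\lambda/2
\text{ for all }i\}.
\]
Along a $\lambda$-chain in $A_j$ no $\phi_i$ can pass a point of
$qj+qN\Z$. So the $\lambda$-clusters of $A_j$ have uniformly bounded
diameters, and it remains to show that the $N$ sets $A_j$ cover $\Z^N$.

Suppose that $x$ lies in none of them. For each $j$ choose $i(j)$ such
that $\phi_{i(j)}(x)$ is within $\lambda/2$ of $qj+qN\Z$. Since
$\lambda<q$, the map $j\mapsto i(j)$ is injective, hence bijective. So
every coordinate of $\phi(x)$ is within $\lambda/2$ of $q\Z$. In
particular $\norm{H(x'+\eta)-qz}_\infty\le\lambda/2$ for some
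$z\in\Z^q$. The vector $y=x'-H^{\mathsf T}z+\eta$ has all its
coordinates in $\Z+\frac12$, and $Hy=H(x'+\eta)-qz$. Therefore
\[
\frac q2\le\sqrt q\,\norm y_2=\norm{Hy}_2\le\frac{\lambda\sqrt q}2,
\]
contrary to $\lambda<\sqrt q$.
\end{proof}

\section{Application}

Lower bounds for lattices pass to groups through the following
observation, which is the mechanism used in \cite{ds}.

\begin{lem}\label{transfer}
Let $\Gamma$ be a finitely generated group, and let
$\psi\colon\Z^N\to\Gamma$ be an injective homomorphism taking each
standard generator to an element of length at most $L$. Then
$\dim_{L\lambda}\Gamma\ge\dim_\lambda\Z^N$.
\end{lem}

\begin{proof}
Take a coloring of $\Gamma$ whose $L\lambda$-clusters have diameter at
most $D$, and pull it back by $\psi$. If $x$ and $y$ lie in one
$\lambda$-cluster of a color class, then $\psi(x)$ and $\psi(y)$ lie in
one $L\lambda$-cluster. So $x-y$ belongs to the inverse image of the
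ball of radius $D$ about the identity, and this is a finite set.
\end{proof}

\begin{thm}
Let $\Gamma$ be a finitely generated group which contains either
Thompson's group $F$, or the restricted wreath product $\Z\wr G$ for
some finitely generated group $G$ of exponential growth. Then there is
$c>0$ such that
\[
\dim_r\Gamma\ge\frac{c\,r^2}{(\ln r)^3}
\qquad\text{for all sufficiently large }r.
\]
In particular this holds for $F$, $T$ and $V$, and for the solvable
group $\Z\wr(\Z\wr\Z)$.
\end{thm}

\begin{proof}
We first find $K$ such that for every $n\ge1$ the group $\Gamma$
contains a free abelian subgroup of rank $2^n$ with a basis of elements
of length at most $Kn$. The inclusion of a finitely generated subgroup
is Lipschitz, so it suffices to do this in $F$ and in $\Z\wr G$.

In $F$, place a copy of the standard generator $x_0$ on each of the
$2^n$ standard dyadic intervals of length $2^{-n}$. These elements have
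infinite order and disjoint supports. Each has a tree diagram with
$n+2$ carets, and word length in $F$ is at most a constant multiple of
the number of carets \cite{bcs}. In $\Z\wr G$, choose $2^n$ elements of
$G$ of length $O(n)$, and conjugate the generator of $\Z$ by each of
them.

Now put
\[
r_n=Kn\sqrt{2^{n+1}\ln(3\cdot2^n)}.
\]
By Lemma~\ref{transfer} and Theorem~\ref{full}(1) we have
$\dim_r\Gamma\ge2^n$ whenever $r\ge r_n$. Given a large $r$, choose $n$
with $r_n\le r<r_{n+1}$. Then $n=O(\ln r)$ and $r^2=O(n^32^n)$, and the
estimate follows.
\end{proof}

On the other hand, Theorem~\ref{main} shows that applying
Lemma~\ref{transfer} to these subgroups, with $L=Kn$, can never prove
that the dimension growth is exponential. It suffices to consider
$K=1$.

\begin{prop}
For all $r\ge1$ and $n\ge1$,
\[
\dim_{r/n}\Z^{2^n}\le2(r+1)e^{4\sqrt r}.
\]
\end{prop}

\begin{proof}
If $n\le\sqrt r$, then the dimension is at most $2^n\le2^{\sqrt r}$. If
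$n>r$, then all clusters are single points and the dimension is $0$. So
assume $\sqrt r<n\le r$, and put $\lambda=\floor{r/n}$ and
$\tau=n/\sqrt r$. Then $1\le\lambda\le r/n<n$ and $\tau>1$. The
function $t\mapsto t\ln(2en/t)$ increases for $t\le2n$, so
\[
\ln w(n+1,\lambda)
\le\lambda\ln\frac{2en}\lambda
\le\frac rn\ln\frac{2en^2}r
=\sqrt r\;\frac{1+\ln2+2\ln\tau}\tau
\le2\sqrt r,
\]
where the last step uses $\ln\tau\le\tau-1$. Distances in the lattice
are integers, so the scales $r/n$ and $\lambda$ give the same
dimension. Theorem~\ref{main}, with $k=n+1\le r+1$, completes the
proof.
\end{proof}

\begin{rem}
This proposition concerns the rescaled $\ell^1$ metrics, and it gives
no upper bound for $F$ itself. In the metric induced from $F$, a
product of generators supported on neighboring intervals can be much
shorter than the sum of their lengths.
\end{rem}

\end{document}
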